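\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{splitting}{Splitting Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\as}{asdim}
\DeclareMathOperator{\tr}{trasdim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The product theorem for transfinite asymptotic dimension]{The sharp product theorem for transfinite asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

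\begin{abstract}
A metric space has asymptotic property~C exactly when its transfinite asymptotic dimension is an ordinal. Bell and Nag\'orko proved that this property passes to direct products. We find the optimal bound for the ordinal. Let $\tr X=\lambda+m$ and $\tr Y=\mu+n$, where $\lambda,\mu$ are limit ordinals or zero and $m,n$ are finite. If $\lambda\ne\mu$, then $\tr(X\times Y)$ is the larger of the two dimensions. If $\lambda=\mu$, then $\tr(X\times Y)\le\lambda+m+n$, and this value is attained for every countable $\lambda$ and all $m,n$. We also show that an infinite transfinite dimension is not raised by free products or by group extensions with finite-dimensional kernel.
\end{abstract}

\maketitle

\section{Introduction}

Dranishnikov's asymptotic property~C \cite{Dr} is a coarse invariant that weakens finite asymptotic dimension. Radul \cite{Ra} measured it by the transfinite asymptotic dimension $\tr X$. This is a countable ordinal when $X$ has asymptotic property~C and is $\infty$ otherwise. It agrees with $\as X$ when either one is finite.

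Bell and Nag\'orko \cite{BN} proved that the product of two spaces with asymptotic property~C again has the property; see also Davila \cite{Da} and Satkiewicz \cite{Sa}. It is natural to ask which ordinal comes out, that is, what replaces the inequality $\as(X\times Y)\le\as X+\as Y$. The estimates known to us concern small ordinals. By a theorem of Dydak \cite[Theorem~6.5]{Dy}, read through Orzechowski's characterization \cite{Or}, the product of two spaces of dimension at most $\omega$ has dimension at most $\omega+1$. Dydak also showed that products preserve his asymptotic property~D, which implies $\tr<\omega^2$ \cite{Or}. Wu and Zhu \cite[Proposition~4.2]{WZ} computed that the square of one particular space of dimension $\omega$ has dimension $\omega$.

We determine the optimal bound for all ordinals. Every ordinal is uniquely of the form $\lambda+m$, where the \df{limit part} $\lambda$ is a limit ordinal or $0$ and the \df{finite part} $m$ is a non-negative integer.

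\begin{theorem}\label{thm:product}
Let $X$ and $Y$ be metric spaces with asymptotic property~C. Write $\tr X=\lambda+m$ and $\tr Y=\mu+n$, with limit parts $\lambda$ and $\mu$.
\begin{enumerate}
\item If $\lambda\ne\mu$, then $\tr(X\times Y)=\max\{\tr X,\tr Y\}$.
\item If $\lambda=\mu$, then $\tr(X\times Y)\le\lambda+m+n$.
\end{enumerate}
\end{theorem}

Thus limit parts never add. For example, if $\tr X$ is a limit ordinal, then all finite powers of $X$ have the same dimension as $X$. If $\tr X$ is infinite, then $\tr(X\times\RR^k)=\tr X$ for every $k$. The inequality in (2) cannot be improved for any pair of ordinals.

\begin{theorem}\label{thm:sharp}
Let $\lambda$ be a countable limit ordinal or $0$. There are proper metric spaces $X_0,X_1,\ldots$ such that, for all $m,n\ge0$,
\[
\tr X_m=\lambda+m\qquad\text{and}\qquad\tr(X_m\times X_n)=\lambda+m+n.
\]
\end{theorem}

Equality also occurs among finitely generated groups: the $q$-th power of $\ZZ\wr\ZZ$ has dimension $\omega+q$ (Corollary~\ref{cor:wreath}).

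The proof in \cite{BN} uses a new cover of $X$ for each family in a cover of $Y$, so the numbers of families multiply. We make them add instead. The following lemma divides $X\times Y$ into two parts, one handled by a single cover of $X$ and the other by a single cover of $Y$. A set is called $(S,D)$-small if its $S$-components have diameter at most $D$.

\begin{splitting}
Let $X$ and $Y$ have asymptotic property~C. For every $S>0$ there are a set $W\subset X\times Y$ and a number $D$ such that
\begin{enumerate}
\item $(A\times Y)\setminus W$ is $(S,D)$-small whenever $A\subset X$ and $\diam A\le S$;
\item $(X\times B)\cap W$ is $(S,D)$-small whenever $B\subset Y$ and $\diam B\le S$.
\end{enumerate}
\end{splitting}

Bell and Nag\'orko also proved that asymptotic property~C survives free products and extensions whose kernel has finite asymptotic dimension. We give the sharp form of both results. The finite-dimensional formulas are in \cite{BDK,DS}, so we state only the infinite case.

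\begin{theorem}\label{thm:groups}
Let $G$ and $H$ be countable groups with asymptotic property~C, and suppose that $\tr H$ is infinite.
\begin{enumerate}
\item $\tr(G*H)=\max\{\tr G,\tr H\}$.
\item If $1\to K\to E\to H\to1$ is an exact sequence of countable groups and $\as K<\infty$, then $\tr E\le\tr H$.
\end{enumerate}
\end{theorem}

Both items are special cases of statements about metric spaces, namely Theorems~\ref{thm:free} and~\ref{thm:maps}. Equality holds in (2) for $E=K\times H$.

\section{Preliminaries}

Metric spaces are assumed to be non-empty. Countable groups carry left-invariant metrics with finite balls; such a metric is unique up to coarse equivalence \cite{DS}. We write $N_s(A)$ for the set of points at distance at most $s$ from some point of $A$.

An \df{$R$-chain} is a finite sequence of points in which consecutive points are at distance at most $R$. Two points of $A$ lie in the same \df{$R$-component} of $A$ if an $R$-chain in $A$ joins them. We call $A$ \df{$(R,D)$-small} if all its $R$-components have diameter at most $D$, and \df{$R$-small} if this holds for some $D$. So the $R$-small sets are the unions of $R$-disjoint uniformly bounded families.

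The next lemma is standard. Its second item is the argument behind the finite union theorem of \cite{BD}.

\begin{lemma}\label{lem:small}
\leavevmode
\begin{enumerate}
\item If $A$ is $(R+2s,D)$-small, then $N_s(A)$ is $(R,D+2s)$-small.
\item If $A$ is $(R,D)$-small and $A'$ is $(D+2R,D')$-small, then $A\cup A'$ is $(R,D'+2D+2R)$-small.
\item Let the sets $A_i$ all be $(R,D)$-small. If there is a bounded set $B$ containing $A_i\cap N_R(A_j)$ for all $i\ne j$, then $\bigcup_iA_i$ is $R$-small.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Move each point of a chain into $A$, by at most $s$.

(2) Consider an $R$-chain in $A\cup A'$ that meets $A'$. Its points in $A'$ form a $(D+2R)$-chain, and each of its other points is within $D+R$ of one of them.

(3) An $R$-chain in the union lies either in a single $A_i$ or in $N_D(B)$.
\end{proof}

The letters $\sigma,\tau$ denote finite, possibly empty, sequences of positive integers, and $(\sigma,\tau)$ is their concatenation.

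\begin{definition}
Let $\sigma=(R_1,\ldots,R_k)$. A \df{$\sigma$-cover} of $X$ is a cover by sets $U_1,\ldots,U_k$ such that $U_i$ is $R_i$-small. The space $X$ has \df{asymptotic property~C} if every infinite sequence of positive integers has an initial segment $\sigma$ for which $X$ has a $\sigma$-cover.
\end{definition}

Asymptotic property~C says precisely that the following recursion is well founded.

\begin{definition}
Let $X$ have asymptotic property~C. Put $\rk_X(\sigma)=-1$ if $X$ has a $\sigma$-cover. Otherwise let $\rk_X(\sigma)$ be the least ordinal greater than $\rk_X(\sigma,R)$ for all $R$. The \df{transfinite asymptotic dimension} of $X$ is $\tr X=\rk_X(\emptyset)$.
\end{definition}

The rank does not depend on the order of the entries of $\sigma$, and it does not decrease when an entry is increased. Hence it suffices to append entries larger than those already present. This recovers Radul's definition, which uses finite sets of integers; see \cite{Ra,Or}.

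\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}
\item Let $h$ assign an ordinal or $-1$ to each $\sigma$. Suppose that $X$ has a $\sigma$-cover if $h(\sigma)=-1$, and that $h(\sigma,R)<h(\sigma)$ for all $R$ otherwise. Then $X$ has asymptotic property~C and $\tr X\le h(\emptyset)$.
\item Let $Y$ have asymptotic property~C, let $k\ge0$, and let $\varphi$ be a self-map of the positive integers, applied to sequences entrywise. Suppose that whenever $Y$ has a $\varphi(\sigma)$-cover, $X$ has a $(\sigma,\tau)$-cover for every $\tau$ of length $k$. Then $X$ has asymptotic property~C and $\tr X\le k+\tr Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along any infinite sequence $h$ must reach $-1$. Induction on $h(\sigma)$ gives $\rk_X(\sigma)\le h(\sigma)$.

(2) Clearly $X$ has asymptotic property~C. We claim that $\rk_X(\sigma)\le k+\rk_Y(\varphi(\sigma))$. If the rank on the right is $-1$, the hypothesis gives $\rk_X(\sigma)\le k-1$. The general case follows by induction, since $\alpha\mapsto k+\alpha$ is strictly increasing.
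\end{proof}

Recall that $k+\alpha=\alpha$ for infinite $\alpha$. Taking $k=0$ and pulling back covers, we see that $\tr X\le\tr Y$ whenever $X$ embeds coarsely in $Y$. In particular $\tr$ is a coarse invariant, so we may give products the maximum metric. We do this throughout, also for $\RR^k$.

\section{Direct products add only the finite parts}

Pairing the members of a cover of one factor with parallel layers in the other is an idea of Yamauchi \cite{Ya}, developed by Dydak \cite{Dy}. We use it with a sequence of covers of $X$ at widely separated scales, so that crossings of layers do no harm.

\begin{proof}[Proof of the Splitting Lemma]
We first construct finite covers $\{P_{j,1},\ldots,P_{j,K_j}\}$ of $X$ and numbers $D_j$, for $j=1,2,\ldots$, such that
\begin{enumerate}
\item[(a)] for each $j$, every subset of $X$ of diameter at most $S$ lies in some $P_{j,t}$;
\item[(b)] every union $P_{1,t_1}\cup\dots\cup P_{j,t_j}$ is $(S,D_j)$-small.
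\end{enumerate}
Put $D_0=0$. Given $D_{j-1}$, cover $X$ by finitely many $(D_{j-1}+4S)$-small sets, and let the $P_{j,t}$ be their $S$-neighborhoods. Then (a) holds. The sets $P_{j,t}$ are $(D_{j-1}+2S)$-small, so Lemma~\ref{lem:small}(2) provides $D_j$.

Now apply asymptotic property~C of $Y$ to the numbers $(6K_j+1)S$. We get a cover $V_1,\ldots,V_J$ of $Y$ in which $V_j$ is $(6K_j+1)S$-small. For $j\le J$ and $1\le t\le K_j$ define the layer
\[
L_{j,t}=\{y\in Y\colon 3tS\le\dist(y,V_j)\le(3t+1)S\},
\]
which is empty if $V_j$ is empty. Let
\[
W=\bigcup_{j=1}^J\ \bigcup_{t=1}^{K_j}P_{j,t}\times L_{j,t}.
\]

To prove (1), take an $S$-chain in $(A\times Y)\setminus W$. Its projection to $Y$ starts in some $V_j$. By (a), $A\subset P_{j,t}$ for some $t$, so the projection avoids $L_{j,t}$. The distance to $V_j$ changes by at most $S$ in each step, and therefore stays below $3tS$. Thus the projection is an $S$-chain in $N_{3K_jS}(V_j)$. These $J$ sets are $S$-small by Lemma~\ref{lem:small}(1). So the diameter of the chain has a bound independent of $A$.

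To prove (2), note that for each $j$ the set $B$ meets at most one layer $L_{j,t}$. Hence
\[
(X\times B)\cap W\subset(P_{1,t_1}\cup\dots\cup P_{J,t_J})\times B
\]
for suitable $t_1,\ldots,t_J$. By (b), this set is $(S,\max\{D_J,S\})$-small.
\end{proof}

\begin{proposition}\label{prop:covers}
Let $X$ and $Y$ have asymptotic property~C. If $X$ has a $(2R,\sigma)$-cover and $Y$ has a $(2R,\tau)$-cover, then $X\times Y$ has an $(R,\sigma,\tau)$-cover.
\end{proposition}

\begin{proof}
Let $U_0,\ldots,U_k$ and $V_0,\ldots,V_l$ be the two covers, where $U_0$ and $V_0$ are $2R$-small. Let $M$ bound $2R$, the entries of $\sigma$ and $\tau$, and the diameters of the components of all $U_i$ and $V_j$ at their respective scales.

The $R$-neighborhoods of the $2R$-components of $U_0$ are pairwise disjoint. Let $p\colon X\to X$ collapse each of them to a point of the corresponding component and fix all other points. Define $p'\colon Y\to Y$ in the same way from $V_0$. Both maps move points by at most $2M$.

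Apply the Splitting Lemma with $S=5M$ and put $\widetilde W=(p\times p')^{-1}(W)$. The maps $p$ and $p'$ take $M$-chains to $S$-chains, and sets of diameter at most $M$ to sets of diameter at most $S$. So $\widetilde W$ satisfies both conclusions of the lemma, with $M$ and $D+4M$ in place of $S$ and $D$. The sets
\[
E_i=(U_i\times Y)\setminus\widetilde W,\qquad F_j=(X\times V_j)\cap\widetilde W
\]
cover $X\times Y$. Let $r$ be the scale of $U_i$. An $r$-chain in $E_i$ lies over one $r$-component of $U_i$, so it has diameter at most $D+4M$. Thus $E_i$ is small at the scale of $U_i$. Likewise $F_j$ is small at the scale of $V_j$.

It remains to merge $E_0$ and $F_0$. Suppose that $(x,y)\in E_0$ and $(x',y')\in F_0$ are at distance at most $R$. Since $x\in U_0$, we have $p(x)=p(x')$. Since $y'\in V_0$, we have $p'(y)=p'(y')$. This is impossible, because exactly one of the two points lies in $\widetilde W$. Hence $E_0\cup F_0$ is $R$-small.
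\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Put $Z=X\times Y$. Dividing an infinite sequence into its first term and two infinite subsequences, we see from Proposition~\ref{prop:covers} that $Z$ has asymptotic property~C.

Let each of $a,b$ be an ordinal or $-1$. If $a=\nu+i$ and $b=\nu+j$ are ordinals with the same limit part $\nu$, put $a\boxplus b=\nu+i+j+1$. In all other cases put $a\boxplus b=\max\{a,b\}$. We have
\begin{equation}\label{eq:mono}
a'\boxplus b<a\boxplus b\qquad\text{whenever }a'<a\text{ and }b\le a.
\end{equation}
Indeed, if $a$ and $b$ have the same limit part, then $a'\boxplus b$ is either $b$ or $\nu+i'+j+1$ with $i'<i$. Otherwise $a\boxplus b=a>b$, and $a'\boxplus b$ either equals $\max\{a',b\}$ or has the limit part of $b$.

We claim that
\begin{equation}\label{eq:rank}
\rk_Z(R,\sigma,\tau)\le a\boxplus b,\qquad\text{where }a=\rk_X(2R,\sigma),\quad b=\rk_Y(2R,\tau).
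\end{equation}
We use induction on $a\boxplus b$. The case $a=b=-1$ is Proposition~\ref{prop:covers}. Otherwise we may assume by symmetry that $a\ge b$ and $a\ge0$. For every $r$ we have $a'=\rk_X(2R,\sigma,r)<a$. By \eqref{eq:mono} and the inductive hypothesis,
\[
\rk_Z(R,\sigma,\tau,r)=\rk_Z(R,\sigma,r,\tau)\le a'\boxplus b<a\boxplus b.
\]
This proves \eqref{eq:rank}.

Let $\gamma$ be the upper bound asserted in the theorem. Take $\sigma$ and $\tau$ empty, so that $a<\lambda+m$ and $b<\mu+n$. If $a\boxplus b=\max\{a,b\}$, then $a\boxplus b<\gamma$. Otherwise $a$ and $b$ have a common limit part $\nu$. If $\nu<\max\{\lambda,\mu\}$, then $a\boxplus b<\max\{\lambda,\mu\}\le\gamma$. In the remaining case $\nu=\lambda=\mu$, and
\[
a\boxplus b\le\lambda+(m-1)+(n-1)+1<\gamma.
\]
So $\rk_Z(R)<\gamma$ for all $R$, which gives $\tr Z\le\gamma$. Equality in (1) holds because $X$ and $Y$ embed isometrically in $Z$.
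\end{proof}

\section{The product bound is attained}

\subsection{Nested skeleta}

Our examples are built from the nested skeleta with which Wu, Zhu and Radul \cite{WZR} realized every countable ordinal as a transfinite dimension. What we add is a lower bound for their products.

Let $m\ge0$, and let $s=(s_1,\ldots,s_k)$ be a strictly increasing sequence of powers of $2$, possibly empty. Put $a_i=1$ for $i\le m$ and $a_{m+j}=s_j$. For $0\le d\le m+k$ let $\Sigma_d$ be the set of $x\in\RR^{m+k}$ such that, for each $i$ with $d<i\le m+k$, fewer than $i$ coordinates of $x$ lie outside $a_i\ZZ$. Define
\[
X(m,s)=\Sigma_0\subset\ZZ^{m+k}.
\]
By descending induction, $\Sigma_d$ is a union of $d$-dimensional faces of the cubical grid with side $a_d$, and $\Sigma_{d-1}$ is the union of their boundaries. These faces are the $d$-cells of a locally finite regular cell decomposition of $\RR^{m+k}$. It is invariant under a lattice of translations, and $\Sigma_d$ contains $\RR^d\times\{0\}$.

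\begin{proposition}\label{prop:essential}
Let $q\ge1$, let $m_1,\ldots,m_q\ge0$, and put $m=m_1+\dots+m_q$. Then
\[
Z=X(m_1,s)\times\dots\times X(m_q,s)
\]
has no $(2,\ldots,2,s_1,\ldots,s_k)$-cover, where the entry $2$ is repeated $m$ times before $s_1$.
\end{proposition}

\begin{proof}
Suppose that $A_1,\ldots,A_m,U_1,\ldots,U_k$ is such a cover. We use the $A_i$ to build a cochain that is non-zero on a coordinate plane. Then we use the $U_j$ to write it as a sum of cochains that vanish on that plane. All coefficients are in $\ZZ/2$.

The space $Z$ lies in $\RR^{m+qk}$. Let $\Pi=\prod_i(\RR^{m_i}\times\{0\})$, and let $\xi_1,\ldots,\xi_m$ be the coordinates of $\RR^{m+qk}$ that vary along $\Pi$.

\smallskip\emph{Step 1: a cochain complex.}
A \df{block} is a product $e=e_1\times\dots\times e_q$, where $e_i$ is a closed cell of the decomposition associated with $(m_i,s)$, of one of two kinds:
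\begin{itemize}
\item $\dim e_i=m_i$ for all $i$; then $e$ has degree $0$;
\item $\dim e_i=m_i+1+p_i$ with all $p_i\ge0$; then $e$ has degree $1+\sum_ip_i$.
\end{itemize}
A block of degree $0$ is a unit $m$-cube with vertices in $Z$, and $\Pi$ is a union of such blocks. A block of degree $j$, with $1\le j\le k$, has diameter at most $s_j$.

In degree $1$ put $\partial e=\partial e_1\times\dots\times\partial e_q$. In higher degrees let $\partial e$ be the usual cellular boundary, omitting the terms in which some factor $e_i$ drops to dimension $m_i$. Then $\partial$ lowers the degree by one, $\partial\partial=0$, and every block occurring in $\partial e$ is a subset of $e$. A cochain of degree $j$ is a function on blocks of degree $j$, and we put $(dv)(e)=v(\partial e)$. We need the following fact.

\begin{enumerate}
\item[($*$)] Let $1\le j\le k-1$. For every $b$ there is $b'$ with this property. If $v$ has degree $j$, $dv=0$, and the support of $v$ has diameter at most $b$, then $v=d\theta$ for some $\theta$ supported within $b'$ of the support of $v$.
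\end{enumerate}

To see this, let $C_i^\bullet$ be the finitely supported cellular cochains of $\RR^{m_i+k}$, with coboundary $\delta$. Their cohomology vanishes below the top dimension. So the truncated complex $C_i^{m_i+1}\to\dots\to C_i^{m_i+k}$ has cohomology $\delta C_i^{m_i}$ at its first term and none at its interior terms. Our finitely supported cochains of positive degree form the tensor product of these truncated complexes. By the K\"unneth formula it is exact in degrees $2,\ldots,k-1$. Its cocycles of degree $1$ form $\bigotimes_i\delta C_i^{m_i}$, which is the image of the finitely supported cochains of degree $0$. Thus $v$ has a finitely supported primitive. The bound $b'$ exists because there are only finitely many possible $v$ up to translations preserving the blocks.

\smallskip\emph{Step 2: a cochain that avoids the sets $A_i$.}
The $1$-neighborhoods in $\ZZ^{m+qk}$ of the $2$-components of $A_i$ are disjoint and uniformly bounded. Start with the indicator function of $\{\xi_i>0\}$ on $\ZZ^{m+qk}$. On each of these neighborhoods, replace it by its value at one point of that neighborhood. Call the result $h_i$. It differs from the indicator only where $|\xi_i|$ is bounded by a fixed constant.

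On the unit cubical complex of $\RR^{m+qk}$ form the cocycle
\[
\tilde u=\delta h_1\smile\dots\smile\delta h_m,
\]
with $\tilde u=1$ if $m=0$. Let $u$ be its restriction to blocks of degree $0$. It has the following properties.

\begin{enumerate}
\item[(i)] $du=0$. Indeed, the boundary of a block of degree $1$ is a finite reduced $m$-cycle, so it bounds in $\RR^{m+qk}$.
\item[(ii)] All $|\xi_i|$ are bounded on the support of $u$.
\item[(iii)] If $u(e)\ne0$, then $e$ meets $U_1\cup\dots\cup U_k$. Indeed, $h_i$ is constant on any unit cube with a vertex in $A_i$, so $\tilde u$ vanishes on such a cube.
\item[(iv)] $u(\Pi)=1$, where $u(\Pi)$ is the sum of $u$ over the cubes of $\Pi$.
\end{enumerate}
The sum in (iv) is finite by (ii). To evaluate it, replace the $h_i$ by the original indicators, one at a time. On $\Pi$, each replacement changes the cup product by the coboundary of a finitely supported cochain, so it does not change the sum. The final cup product is non-zero on exactly one cube of $\Pi$.

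If $k=0$, then (iii) and (iv) already contradict each other. So assume $k\ge1$.

\smallskip\emph{Step 3: distributing $u$ over the sets $U_j$.}
Call an $s_j$-component of $U_j$ a \df{piece} with label $j$. The pieces are uniformly bounded, and a bounded set meets only finitely many of them. Let $\K$ be the simplicial complex whose simplices are the sets of pieces with pairwise different labels. Then $\dim\K\le k-1$. For a block $e$, let $\K(e)$ be the full subcomplex spanned by the pieces that meet $e$.

Let $e$ have degree $j$, with $1\le j\le k$. If $e$ meets a piece with label $i\ge j$, then it meets only one piece with that label, because $\diam e\le s_i$. In this case $\K(e)$ is a cone. Otherwise $\dim\K(e)\le j-2$. In both cases every reduced $(j-1)$-cycle in $\K(e)$ bounds.

For blocks $e$ of degree $j=0,\ldots,k$ we now choose $j$-chains $c(e)$ in $\K(e)$. In degree $0$, let $c(e)=0$ if $u(e)=0$. Otherwise let $c(e)$ be one piece meeting $e$, which exists by (iii). In degree $j\ge1$, the chain $c(\partial e)$ is a reduced cycle in $\K(e)$: use (i) for $j=1$ and $\partial\partial=0$ for $j>1$. Choose $c(e)$ with $\partial c(e)=c(\partial e)$, taking $c(e)=0$ whenever $c(\partial e)=0$. By induction, $c(e)\ne0$ only if $e$ contains a cube in the support of $u$.

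For a $j$-simplex $\Delta$ of $\K$, let $u^\Delta(e)$ be the coefficient of $\Delta$ in $c(e)$. This defines a cochain $u^\Delta$ of degree $j$, and
\begin{equation}\label{eq:cech}
\sum_Pu^P=u,\qquad du^\Delta=\sum_{\Delta'}u^{\Delta'}.
\end{equation}
Here $P$ runs over the pieces, and $\Delta'$ over the simplices having $\Delta$ as a facet. The family $(u^\Delta)$ is \df{controlled} in this sense: for some $b$, every $u^\Delta$ is supported within $b$ of each piece of $\Delta$ and in the region where all $|\xi_i|\le b$. In particular the sums are locally finite.

\smallskip\emph{Step 4: making the summands closed.}
Let $1\le j\le k-1$, and suppose that $u^\Delta=0$ whenever $\dim\Delta>j$. This holds at the start for $j=k-1$. For each $j$-simplex $\Delta$ we have $du^\Delta=0$, so ($*$) gives $u^\Delta=d\theta^\Delta$, with $\theta^\Delta=0$ if $u^\Delta=0$. For all these $\Delta$ at once, add $\theta^\Delta$ to the cochain of each facet of $\Delta$, and replace $u^\Delta$ by $0$.

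The new family is controlled, and it still satisfies \eqref{eq:cech}. Indeed, for a simplex of dimension $j-1$ both sides of the second equation become zero. For a simplex of dimension $j-2$, each relevant $\theta^\Delta$ is added to the right side twice. If $j=1$, each $\theta^\Delta$ is added to $\sum_Pu^P$ twice.

Doing this for $j=k-1,\ldots,1$ yields a controlled family with $u=\sum_Pu^P$ and $du^P=0$ for all $P$. For $L$ a multiple of $s_1$, the box
\[
B_L=\prod_{i=1}^q\bigl([-L,L]^{m_i}\times[0,L]\times\{0\}\bigr)
\]
is a sum of blocks of degree $1$, and $\partial B_L$ agrees with $\Pi$ in the open ball of radius $L$ about the origin. Each $u^P$ has finite support, so $u^P(\Pi)=u^P(\partial B_L)=0$ for large $L$. By control, only finitely many $u^P$ have support meeting $\Pi$. Hence $u(\Pi)=0$, contrary to (iv).
\end{proof}

\subsection{Spaces of prescribed dimension}

\begin{lemma}\label{lem:skeleton}
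Let $t\ge(d+2)R$. In any $\RR^p$, the set of points with at most $d$ coordinates outside $t\ZZ$ is a union of $d+1$ sets that are $(R,t)$-small.
\end{lemma}

\begin{proof}
The sets $I_c=(cR,(c+1)R]+t\ZZ$, for $c=0,\ldots,d$, are disjoint and miss $t\ZZ$. So for each of our points there is a $c$ such that no coordinate lies in $I_c$. Along an $R$-chain of points with no coordinate in $I_c$, every coordinate stays in one component of $\RR\setminus I_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
In a well-founded tree, the rank of a node is the least ordinal greater than the ranks of its children. Take a countable well-founded tree whose root has rank $\lambda$. List its other nodes so that parents come first, and label the $i$-th node by $2^i$. Reading labels along paths from the root identifies the tree with a set $\T$ of strictly increasing sequences of powers of $2$, closed under initial segments.

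Enumerate $\T$, and let $X_m$ be the disjoint union of the spaces $X(m,s)$, $s\in\T$. Each summand keeps its metric. Points $x$ and $y$ of the $i$-th and $j$-th summands, $i\ne j$, are at distance $\|x\|_\infty+\|y\|_\infty+i+j$. Balls in $X_m$ are finite.

We first show that $\tr X_m\le\lambda+m$. Let $\sigma=(R_1,\ldots,R_{m+l})$ with $l\ge0$. For $1\le j\le l$, let $t_j$ be the least power of $2$ with
\[
t_j\ge(m+j+1)\max\{R_1,\ldots,R_{m+j}\}.
\]
Let $\T(\sigma)$ be the finite set of those $s\in\T$ of length $l$ with $s_j<t_j$ for all $j$. Let $h(\sigma)$ be the largest rank of a node in $\T(\sigma)$, or $-1$ if this set is empty. Then $h(\sigma)=\lambda$ when $l=0$. For $\sigma$ of length $i<m$ put $h(\sigma)=\lambda+(m-i)$. Every node in $\T(\sigma,R)$ is a child of a node in $\T(\sigma)$. Hence $h(\sigma,R)<h(\sigma)$ whenever $h(\sigma)\ge0$.

Suppose that $\T(\sigma)$ is empty, and let $s\in\T$. There is $j\le l$ such that either $s$ has length $j-1$ or $s_j\ge t_j$. In both cases the points of $X(m,s)$ have at most $m+j-1$ coordinates outside $t_j\ZZ$. By Lemma~\ref{lem:skeleton}, $X(m,s)$ has a $\sigma$-cover with components of diameter at most $t_l$. By Lemma~\ref{lem:small}(3), these covers combine to a $\sigma$-cover of $X_m$. Now Lemma~\ref{lem:rank}(1) gives $\tr X_m\le\lambda+m$.

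For the lower bounds, let $Z$ be $X_m$ or $X_m\times X_n$. Let $\sigma$ consist of $m$ or $m+n$ entries equal to $2$, respectively. By Proposition~\ref{prop:essential}, $Z$ has no $(\sigma,s)$-cover for any $s\in\T$. By induction, $\rk_Z(\sigma,s)$ is at least the rank of $s$ in $\T$. So $\rk_Z(\sigma)\ge\lambda$. Deleting an entry of $\sigma$ raises the rank by at least one. Therefore $\tr X_m\ge\lambda+m$ and $\tr(X_m\times X_n)\ge\lambda+m+n$. Theorem~\ref{thm:product} supplies the remaining inequality.
\end{proof}

\begin{corollary}\label{cor:wreath}
For every $q\ge1$ we have $\tr(\ZZ\wr\ZZ)^q=\omega+q$.
\end{corollary}

\begin{proof}
Give $G=\ZZ\wr\ZZ$ a word metric. Zhu and Wu \cite{ZW} proved that $\tr G\le\omega+1$. So $\tr G^q\le\omega+q$ by Theorem~\ref{thm:product}.

Fix $k\ge1$ and a subgroup $\ZZ^{k+1}\le G$. Choose $s$ of length $k$ such that $s_1$ exceeds $2$ and the word lengths of the standard basis of this subgroup. The space $X(1,s)$ lies in the $1$-skeleton of the grid with side $s_1$. Send each vertex $s_1v$ of this grid to $v\in G$, and send the integer points of each edge along a path in $G$ with steps of length at most $1$. This gives a coarse embedding $X(1,s)\to G$.

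Two points of $X(1,s)$ at distance at most $2$ are joined in the $1$-skeleton by a path of length at most $4$. So $4$-small sets pull back to $2$-small sets. Let $\sigma=(4,\ldots,4)$ have length $q$. By Proposition~\ref{prop:essential}, $G^q$ has no $(\sigma,\tau)$-cover if $\tau$ has length $k$ and sufficiently large entries. As $k$ is arbitrary, $\rk_{G^q}(\sigma)\ge\omega$. Hence $\tr G^q\ge\omega+q$.
\end{proof}

\section{Fibers of finite asymptotic dimension}

\begin{definition}
A map $f\colon X\to Y$ is \df{uniformly expansive} if there is a non-decreasing function $\rho$ with $\dist(f(x),f(x'))\le\rho(\dist(x,x'))$ for all $x,x'$. For such a map we write $\as f\le n$ if for all $M$ and $R$ there is a $D$ with the following property: every subset of $X$ whose image has diameter at most $M$ is a union of $n+1$ sets that are $(R,D)$-small.
\end{definition}

By \cite[Section~4]{BN}, this is the asymptotic dimension of a map used by Dydak and Virk \cite{DV}. The next lemma takes the place of the Splitting Lemma. It is a coarse counterpart of the decomposition theorems of Toru\'nczyk \cite{To} and Valov \cite{Va} for finite-dimensional maps.

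\begin{lemma}\label{lem:walls}
Let $f\colon X\to Y$ be uniformly expansive with $\as f\le n$, and let $Y$ have asymptotic property~C. For every $S>0$ there are $S$-small sets $W_0,\ldots,W_n\subset X$ and a number $D$ such that $f^{-1}(B)\setminus\bigcup_iW_i$ is $(S,D)$-small whenever $\diam B\le S$.
\end{lemma}

\begin{proof}
Put $r_j=3^jS$. Cover $Y$ by sets $V_1,\ldots,V_J$ such that $V_j$ is $(\rho(r_j)+2S)$-small. The $r_j$-components of $X_j=f^{-1}(N_S(V_j))$ then have uniformly bounded images.

Starting from $W_i^{J+1}=\emptyset$, we construct $r_j$-small sets $W_i^j\supset W_i^{j+1}$ for $j=J,\ldots,1$. Since $r_{j+1}=3r_j$, there is a $D_j$ such that the sets
\[
O_i^j=N_{r_j}(W_i^{j+1}),\qquad i=0,\ldots,n,
\]
are $(r_j,D_j)$-small. Write each $r_j$-component $C$ of $X_j$ as a union of $(r_j+2D_j+2S)$-small sets $C_0,\ldots,C_n$, with a diameter bound independent of $C$. By Lemma~\ref{lem:small}(1), the set
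\[
Q_i^j=\bigcup_C\bigl(C\cap N_{D_j+S}(C_i)\bigr)
\]
is $r_j$-small. Put $W_i^j=W_i^{j+1}\cup(Q_i^j\setminus O_i^j)$. No step of length at most $r_j$ joins the two parts of this union, so it is $r_j$-small. Finally let $W_i=W_i^1$.

Let $x_0,x_1,\ldots$ be an $S$-chain in $f^{-1}(B)\setminus\bigcup_iW_i$. Choose $j$ with $f(x_0)\in V_j$. Then $B\subset N_S(V_j)$, so the chain lies in one $r_j$-component $C$ of $X_j$. Choose $i$ with $x_0\in C_i$. A point of the chain within $D_j+S$ of $x_0$ belongs to $Q_i^j\setminus W_i$, and hence to $O_i^j$. In particular $x_0\in O_i^j$. If $x_0,\ldots,x_l\in O_i^j$, then $\dist(x_0,x_l)\le D_j$, and so $x_{l+1}\in O_i^j$. Thus the whole chain lies in $O_i^j$, and $D=\max_jD_j$ works.
\end{proof}

\begin{theorem}\label{thm:maps}
Let $f\colon X\to Y$ be uniformly expansive with $\as f\le n$, and let $Y$ have asymptotic property~C. Then $\tr X\le(n+1)+\tr Y$. In particular, $\tr X\le\tr Y$ if $\tr Y$ is infinite.
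\end{theorem}

\begin{proof}
Choose positive integers $\varphi(R)\ge\rho(R)$. Let $\sigma=(R_1,\ldots,R_k)$, let $U_1,\ldots,U_k$ be a $\varphi(\sigma)$-cover of $Y$, and let $\tau$ have length $n+1$. Let $S$ bound the entries of $\sigma$ and $\tau$ and the diameters of the $\varphi(R_j)$-components of every $U_j$. Take $W_0,\ldots,W_n$ from Lemma~\ref{lem:walls}.

An $R_j$-chain in $f^{-1}(U_j)$ lies over a single such component. So $f^{-1}(U_j)\setminus\bigcup_iW_i$ is $R_j$-small. These sets and the $W_i$ form a $(\sigma,\tau)$-cover of $X$. Now apply Lemma~\ref{lem:rank}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(2)]
The quotient map $f\colon E\to H$ is uniformly expansive, since balls in $E$ are finite. The preimage of the $M$-ball about the identity is a finite union of cosets of $K$. It lies in a bounded neighborhood of $K$, so its asymptotic dimension is $\as K$. Every set whose image has diameter at most $M$ lies in a left translate of this preimage. Thus $\as f\le\as K$, and Theorem~\ref{thm:maps} applies.
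\end{proof}

\section{Free products preserve infinite transfinite dimension}

We use the free product of a single pointed space, as in \cite[Section~6]{BN}.

\begin{definition}
Let $(X,x_0)$ be a pointed metric space, and put $\|x\|=\dist(x_0,x)$. The \df{free product} $*X$ is the set of finite words in the alphabet $X\setminus\{x_0\}$. The norm of a word is the sum of the norms of its letters. Two distinct words can be written uniquely as
\begin{equation}\label{eq:words}
w=cyv,\qquad w'=cy'v',
\end{equation}
where $c,v,v'$ are words and $y\ne y'$ are points of $X$. Here $y=x_0$ means that $w=c$ and $v$ is empty, and similarly for $y'$. The distance between the words is $\dist(y,y')+\|v\|+\|v'\|$.
\end{definition}

Cutting a word after its last long letter is an idea from \cite{BN}. In the version below it costs only two extra sets, and these can be taken at an arbitrarily large scale.

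\begin{theorem}\label{thm:free}
Let $X$ be a pointed space with asymptotic property~C in which non-zero distances are bounded away from $0$. Then
\[
\tr X\le\tr(*X)\le2+\tr X.
\]
In particular, $\tr(*X)=\tr X$ if $\tr X$ is infinite.
\end{theorem}

\begin{proof}
The first inequality holds because $X\subset *X$. After rescaling, non-zero distances in $X$ are at least $1$. Let $\sigma=(R_1,\ldots,R_k)$, let $U_1,\ldots,U_k$ be a $\sigma$-cover of $X$, and let $S\ge\max_iR_i$ be an integer. By Lemma~\ref{lem:rank}(2), it suffices to find a $(\sigma,S,S)$-cover of $*X$.

Call a letter \df{long} if its norm exceeds $2S$. The \df{tail} of a word is its longest suffix without long letters, and the rest of the word is its \df{head}. Let $Z$ be the set of words whose tail has norm greater than $S$.

Consider distinct words at distance at most $S$, written as in \eqref{eq:words}. Then $v$ and $v'$ have norm at most $S$, and there are three cases.
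\begin{itemize}
\item Neither $y$ nor $y'$ is long. Then the two heads are equal.
\item Both are long. Then the heads are $cy$ and $cy'$, and neither word is in $Z$.
\item Exactly one is long, say $y$. Then $\|y'\|>S$, so $w'\in Z$ and $w\notin Z$.
\end{itemize}

Let $U_i^*$ be the set of words outside $Z$ whose head ends with a letter of $U_i$. We regard the empty head as ending with $x_0$. The third case cannot occur along an $R_i$-chain in $U_i^*$. So only the last letter of the head can change, and it moves along an $R_i$-chain in $U_i$. The tails have norm at most $S$. Hence $U_i^*$ is $R_i$-small, and these sets cover the complement of $Z$.

Let $|w|$ be the number of letters of $w$. Divide $Z$ into $Z_0$ and $Z_1$ according to the parity of $j=\lfloor|w|/S\rfloor$. A step of length at most $S$ changes $|w|$ by at most $S$ and preserves all but at most the last $S+1$ letters. So along an $S$-chain in $Z_0$ or $Z_1$ the number $j$ is constant, and so is the prefix of length $\max\{0,jS-S-1\}$. The head is constant too, because only the first case can occur. After the longer of these two prefixes, each word of the chain has at most $2S$ letters, none of them long. Therefore $Z_0$ and $Z_1$ are $(S,8S^2)$-small.
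\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(1)]
Let $G\vee H$ be the wedge of $G$ and $H$ at their identity elements. By Lemma~\ref{lem:small}(3), it has a $\sigma$-cover whenever both groups do. Lemma~\ref{lem:rank}(1) with $h=\max\{\rk_G,\rk_H\}$ therefore gives $\tr(G\vee H)\le\max\{\tr G,\tr H\}$.

Define the norm of an element of $G*H$ as the sum of the norms of its syllables. The resulting left-invariant metric has finite balls, and normal forms embed $G*H$ isometrically in $*(G\vee H)$. The upper bound now follows from Theorem~\ref{thm:free}. The lower bound holds because $G*H$ contains $G$ and $H$.
\end{proof}

\section{Open questions}

The Fibering Lemma of \cite{BN} allows fibers of infinite asymptotic dimension. We have obtained its sharp form only for projections of products and for finite-dimensional fibers over an infinite-dimensional base. For a uniformly expansive map $f\colon X\to Y$, say that $f$ has a $\sigma$-cover if, for each $M$, the preimages of sets of diameter at most $M$ have $\sigma$-covers with a common diameter bound. This defines $\tr f$ by the same recursion as for spaces.

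\begin{question}
Does the upper bound of Theorem~\ref{thm:product} hold for $\tr X$, with $\tr f$ and $\tr Y$ in place of the dimensions of the two factors?
\end{question}

The proof of Theorem~\ref{thm:free} depends on the factors being glued at single points, and it gives no information about amalgams over infinite subgroups.

\begin{question}
Let $A$ and $B$ be countable groups with asymptotic property~C and a common subgroup $C$ of finite asymptotic dimension. Is
\[
\tr(A*_CB)<\max\{\tr A,\tr B\}+\omega\,?
\]
\end{question}

\begin{thebibliography}{99}

\bibitem{BD}
G.~Bell and A.~Dranishnikov.
\newblock On asymptotic dimension of groups.
\newblock {\em Algebr. Geom. Topol.}, 1:57--71, 2001.

\bibitem{BDK}
G.~Bell, A.~Dranishnikov, and J.~Keesling.
\newblock On a formula for the asymptotic dimension of free products.
\newblock {\em Fund. Math.}, 183(1):39--45, 2004.

\bibitem{BN}
G.~Bell and A.~Nag\'orko.
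\newblock On the stability of asymptotic property~C for products and some group extensions.
\newblock {\em Algebr. Geom. Topol.}, 18:221--245, 2018. arXiv:1607.05181.

\bibitem{Da}
T.~Davila.
\newblock On asymptotic property~C.
\newblock arXiv:1611.05988.

\bibitem{Dr}
A.~Dranishnikov.
\newblock Asymptotic topology.
\newblock {\em Russian Math. Surveys}, 55:1085--1129, 2000.

\bibitem{DS}
A.~Dranishnikov and J.~Smith.
\newblock Asymptotic dimension of discrete groups.
\newblock {\em Fund. Math.}, 189(1):27--34, 2006.

\bibitem{Dy}
J.~Dydak.
\newblock Matrix algebra of sets and variants of decomposition complexity.
\newblock {\em Rev. Mat. Complut.}, 33:373--388, 2020. arXiv:1612.06771.

\bibitem{DV}
J.~Dydak and \v{Z}.~Virk.
\newblock Preserving coarse properties.
\newblock {\em Rev. Mat. Complut.}, 29(1):191--206, 2016.

\bibitem{Or}
K.~Orzechowski.
\newblock APD profiles and transfinite asymptotic dimension.
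\newblock {\em Topology Appl.}, 283:107394, 2020.

\bibitem{Ra}
T.~Radul.
\newblock On transfinite extension of asymptotic dimension.
\newblock {\em Topology Appl.}, 157:2292--2296, 2010.

\bibitem{Sa}
M.~Satkiewicz.
\newblock Transfinite asymptotic dimension.
\newblock arXiv:1310.1258.

\bibitem{To}
H.~Toru\'nczyk.
\newblock Finite-to-one restrictions of continuous functions.
\newblock {\em Fund. Math.}, 125:237--249, 1985.

\bibitem{Va}
V.~Valov.
\newblock Maps with dimensionally restricted fibers.
\newblock {\em Colloq. Math.}, 123:239--248, 2011.

\bibitem{WZ}
Y.~Wu and J.~Zhu.
\newblock Classification of metric spaces with infinite asymptotic dimension.
\newblock arXiv:1701.03903.

\bibitem{WZR}
Y.~Wu, J.~Zhu, and T.~Radul.
\newblock On metric spaces with given transfinite asymptotic dimensions.
\newblock arXiv:2007.07416.

\bibitem{Ya}
T.~Yamauchi.
\newblock Asymptotic property~C of the countable direct sum of the integers.
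\newblock {\em Topology Appl.}, 184:50--53, 2015.

\bibitem{ZW}
J.~Zhu and Y.~Wu.
\newblock Asymptotic property~C of the wreath product $\ZZ\wr\ZZ$.
\newblock arXiv:1607.07599.

\end{thebibliography}

\end{document}
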